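\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Constraints on Einstein-aether theory from the spin precession of solitary pulsars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we calculate the torque on a rotating relativistic star that moves through the aether, and use it to constrain the coupling constants $c_i$ of Einstein-aether theory. The weak-field torque is proportional to the post-Newtonian parameter $\alpha_2$ and vanishes for $c_2\simeq c_{14}$, where $c_{ij}\equiv c_i+c_j$. Values of $c_{14}$ up to $6\times10^{-6}$ are still allowed along this line. We find that frame dragging produces a second torque, which does not vanish there and has the same sign as the first whenever the spin-0 mode is not subluminal. We obtain the precession rate for all allowed $c_1$ and $c_2$, up to a relative error of second order in the stellar compactness. The published limit on the precession of PSRs B1937+21 and J1744$-$1134 then gives $c_{14}\lesssim2\times10^{-8}$, or $|\alpha_1|\lesssim8\times10^{-8}$. This is about 300 times stronger than the best previous bound valid over the whole parameter space.
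\end{abstract}

\maketitle

\section{Introduction}

Lorentz invariance is tested far less accurately in gravity than in the matter sector, and some approaches to quantum gravity give it up \cite{Horava}. Einstein-aether theory \cite{JM01} describes its breaking at low energies by means of a unit timelike vector field with four dimensionless couplings $c_i$.

The events GW170817 and GRB 170817A \cite{GW} imply $|c_{13}|\lesssim10^{-15}$. The preferred-frame parameters of the theory \cite{FJ06} then reduce to
\begin{equation}
\alpha_1=-4c_{14},\qquad
\alpha_2=-\tfrac12\kappa\,c_{14}+O(c_{14}^2),\qquad
\kappa\equiv1-\frac{c_{14}}{c_2}.
\label{ppn}
\end{equation}
Oost, Mukohyama and Wang \cite{OMW} combined the Solar System bounds $|\alpha_1|\le10^{-4}$ and $|\alpha_2|\le10^{-7}$ with those from stability \cite{JM04}, \v{C}erenkov radiation \cite{EMS} and nucleosynthesis \cite{CL04}. They found
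\begin{equation}
0<c_{14}\le2.5\times10^{-5},\qquad c_{14}\lesssim c_2\lesssim0.095,\qquad c_1\gtrsim c_{14},
\label{old}
\end{equation}
where $c_{14}$ can substantially exceed $2\times10^{-7}$ only in a narrow strip along $c_2=c_{14}$. Gupta et al.\ \cite{Gupta} later calculated the sensitivities of non-rotating neutron stars in this region. With binary pulsars and the triple system PSR J0337+1715 they obtained $|\alpha_1|<2.4\times10^{-5}$ at 95\% confidence, that is,
\begin{equation}
c_{14}<6\times10^{-6}.
\label{best}
\end{equation}
This remains the best limit in the recent summary of Ref.~\cite{KKS}. A full timing analysis of PSR J1738+0333 gives a somewhat weaker one \cite{Vaglio}.

A much more precise measurement is available. Nordtvedt \cite{Nordtvedt} showed that the spin direction $\mathbf k$ of a body with angular velocity $\Omega$ precesses around its velocity $\mathbf w$ relative to the preferred frame,
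\begin{equation}
\frac{d\mathbf k}{dt}=-\frac{\hat\alpha_2}{2}\,\Omega\,(\mathbf w\cdot\mathbf k)\,\mathbf w\times\mathbf k ,
\label{prec}
\end{equation}
with $\hat\alpha_2=\alpha_2$ in weak fields. We take Eq.~(\ref{prec}) as the definition of $\hat\alpha_2$ for a compact star. From the pulse profiles of PSRs B1937+21 and J1744$-$1134, with the preferred frame identified with that of the cosmic microwave background (CMB), Shao et al.\ \cite{Shao} found
\begin{equation}
|\hat\alpha_2|<1.6\times10^{-9}\qquad(95\%\ \text{confidence}).
\label{obs}
\end{equation}

To use this limit one needs $\hat\alpha_2$ as a function of the $c_i$'s. Its analysis was left open in Ref.~\cite{OMW}, and it does not enter Eqs.~(\ref{old}) and (\ref{best}). The existing expressions that carry the name $\hat\alpha_2$ \cite{Yagi,Will18,Gupta} come from the orbital dynamics of two non-spinning bodies, and do not describe the torque on a single star. Will \cite{Will18} remarked that the structure of a rotating body could depend on the component of the aether along its spin. Rotating stars at rest in the aether were constructed in Ref.~\cite{Vylet}. To our knowledge, the torque on a moving one has not been calculated beyond the weak-field limit.

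In this paper we carry out that calculation. For an incompressible star of small compactness $C=M/R$ on the line $c_2=c_{14}$, we find $\hat\alpha_2=-\frac{75}{28}C\,c_{14}$. A neutron star therefore precesses even where the Sun does not, and the strip is excluded.

The paper is organized as follows. In Sec.~II we review the theory. In Sec.~III we express $\hat\alpha_2$ in terms of integrals over a general-relativistic star. In Sec.~IV we evaluate them and obtain the new constraints. In Sec.~V we discuss the results and their limitations. Two appendices contain the derivations. We set $G=c=1$ and use the signature $(-,+,+,+)$.

\section{Einstein-Aether Theory}

The action is \cite{JM01}
\begin{equation}
\begin{split}
S&=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R+\mathcal L_{\text{\ae}}\big)+S_m,\\
\mathcal L_{\text{\ae}}&=-c_1D_\mu u_\nu D^\mu u^\nu-c_2\theta^2-c_3D_\mu u_\nu D^\nu u^\mu+c_4a^2,
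\end{split}
\end{equation}
where $u^\mu u_\mu=-1$, $\theta=D_\mu u^\mu$ and $a_\mu=u^\nu D_\nu u_\mu$. Matter couples only to the metric. We set $c_{13}=0$, since $|c_{13}|/c_{14}\lesssim10^{-7}$ for the values of $c_{14}$ that we shall exclude. In terms of the twist $\varpi_{\mu\nu}$, which is the projection of $D_{[\mu}u_{\nu]}$ orthogonal to $u^\mu$, we then have
\begin{equation}
\mathcal L_{\text{\ae}}=c_{14}\big(a^2-s\,\theta^2-2V\varpi_{\mu\nu}\varpi^{\mu\nu}\big),
\qquad s\equiv\frac{c_2}{c_{14}},\quad V\equiv\frac{c_1}{c_{14}}.
\label{lag}
\end{equation}
The squared speeds of the spin-0 and spin-1 modes are $s(2-c_{14})/(2+3c_2)$ and $V$ \cite{JM04}. The \v{C}erenkov constraints therefore require, up to negligible corrections,
\begin{equation}
0\le\kappa=1-\frac1s<1,\qquad V\ge1 .
\label{range}
\end{equation}

The aether equation contains only $s$ and $V$, while the aether stress tensor has an overall factor $c_{14}$. To first order in $c_{14}$, we may thus solve for the aether on a solution of general relativity (GR). This decoupling approximation was used for moving black holes in Ref.~\cite{KKS}. It does not require $c_1$ or $c_2$ to be small, because $s\theta$ and $V\varpi_{\mu\nu}$ stay finite as $s,V\to\infty$ (see Appendix A and Ref.~\cite{Adam}).

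\section{Spin Precession of a Rotating Star}

Consider a uniformly rotating perfect-fluid star in GR, with angular momentum $J\mathbf k$ along the $z$-axis. In its rest frame,
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{-2\nu}\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),
\qquad\beta^i\partial_i=-\omega\,\partial_\phi,\qquad f\equiv e^{4\nu}.
\label{metric}
\end{equation}
Here $\omega$ is the frame-dragging frequency. The derivative $\nabla$, vector operations and volume integrals below all refer to $\gamma_{ij}$, whose Ricci tensor is $\mathcal R_{ij}$.

The aether is stationary in this frame and has velocity $-\mathbf w$ at infinity, with $w\sim10^{-3}$. Let $L$ be its Lagrangian, evaluated on the solution of the aether equation. By axial and reflection symmetry,
\begin{equation}
L=\text{const}+\frac{c_{14}}{16\pi}F(\mathbf w)+O(w^4),\qquad
F(\mathbf w)=F(\hat{\mathbf x})\,w^2-\Delta F\,(\mathbf w\cdot\mathbf k)^2 .
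\label{LF}
\end{equation}
For any quantity $Q$ quadratic in $\mathbf w$, we write $\Delta Q\equiv Q(\hat{\mathbf x})-Q(\hat{\mathbf z})$.

Now rotate the star infinitesimally at fixed $\mathbf w$, so that $\delta g_{\mu\nu}=-2D_{(\mu}\xi_{\nu)}$ with $\xi$ an asymptotic rotation. The induced change of the aether does not affect $L$, because the aether equation holds. For the same reason the aether stress tensor $T^{\mu\nu}$ is conserved. Hence
\begin{equation}
\delta L=-\int d^3x\sqrt{-g}\;T^{\mu\nu}D_\mu\xi_\nu=-\oint_\infty T^{ij}\xi_j\,dS_i .
\end{equation}
The right-hand side is the inward flux of angular momentum, so $d(J\mathbf k)/dt=\mathbf k\times\partial L/\partial\mathbf k$. Comparison with Eq.~(\ref{prec}) gives
\begin{equation}
\hat\alpha_2=-\eta\,c_{14},\qquad\eta\equiv\frac{\Delta F}{4\pi\Omega J}.
\label{eta}
\end{equation}
This relation holds for any compactness.

To calculate $F$, we use asymptotically Cartesian coordinates $X^i$ with $\nabla^2X^i=0$. If $\epsilon\sim M/R$, then $\nu=O(\epsilon)$, $\beta^i=O(\epsilon^{3/2})$ and $\gamma_{ij}=\delta_{ij}+O(\epsilon^2)$. Since $F$ is quadratic, we normalize $w=1$. We define $X=w_iX^i$ and $\mathbf e=\nabla X$, and write $Q_e=\mathbf e\cdot\nabla Q$ and $\mathcal R_{ee}=\mathcal R_{ij}e^ie^j$. We also introduce three potentials,
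\begin{equation}
\nabla^2W=-f\nabla^2\nu,\qquad Z=W+\tfrac14(f-1),\qquad\nabla^2\Phi=-\nu,
\label{pots}
\end{equation}
where $W$ and the second derivatives of $\Phi$ vanish at infinity. Note that $\nabla^2Z=4f|\nabla\nu|^2$, so $Z=O(\epsilon^2)$. In Appendix A we show that, uniformly in the range (\ref{range}),
\begin{equation}
\begin{split}
F={}&\int(1-f)\nabla^2\nu+\mathcal D+2\int W\mathcal R_{ee}
+\int\frac1f\Big(Z_e^2+\frac{|\nabla Z\times\mathbf e|^2}{V}-\kappa W_e^2\Big)\\
&+\kappa^2\int|\nabla\Phi_e|^2\,\nabla^2W+O(\kappa\epsilon^4+\epsilon^5),
\end{split}
\label{master}
\end{equation}
where
\begin{equation}
\mathcal D=\int(\partial_\phi X)^2\,\nabla\omega\cdot(\nabla\omega+2\omega\nabla\nu).
\label{D}
\end{equation}
The first integral in Eq.~(\ref{master}) does not depend on the direction of $\mathbf w$. To this accuracy, neither does $Z_e^2+|\nabla Z\times\mathbf e|^2$. Thus
\begin{equation}
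\eta=\eta_D+\eta_W+\Big(1-\frac1V\Big)\eta_Z+\kappa\,\eta_1+\kappa^2\eta_2+O(\kappa\epsilon^2+\epsilon^3),
\label{split}
\end{equation}
with
\begin{equation}
(\eta_D,\eta_W,\eta_Z,\eta_1,\eta_2)=\frac1{4\pi\Omega J}\,
\Delta\Big(\mathcal D,\ 2\!\int\! W\mathcal R_{ee},\ \int\!\frac{Z_e^2}f,\ -\!\int\!\frac{W_e^2}f,\ \int\!|\nabla\Phi_e|^2\nabla^2W\Big).
\label{five}
\end{equation}
The leading terms of Eq.~(\ref{split}) are of order $\kappa+\epsilon$. Its relative error is therefore $O(\epsilon^2)$ everywhere, including the strip $\kappa\ll1$.

Three known results provide checks.

(i) As $\epsilon\to0$ we have $W\to-\nu$, and the virial identity (\ref{virial}) gives $\eta=\kappa/2$. This is Nordtvedt's result $\hat\alpha_2=\alpha_2$.

(ii) For a non-rotating star, the sensitivity is $\sigma=c_{14}F/8\pi M$. At lowest order $F=(4-\kappa/3)\int|\nabla\nu|^2$. This gives $\sigma=(\alpha_1-\frac23\alpha_2)E_b/M$, where $E_b<0$ is the gravitational energy, in agreement with Ref.~\cite{Foster}.

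(iii) At the next order and for $\kappa=0$, we have $F=4\int f|\nabla\nu|^2+\frac23\int W\mathcal R$, where $\mathcal R=2|\nabla\nu|^2-48\pi p$ and $p$ is the pressure. For the Tolman VII density profile, with $x\equiv E_b/M=-5C/7$, this becomes
\begin{equation}
\sigma=c_{14}\big(\tfrac{20}7C-5.36519\,C^2\big)=\alpha_1\big(x+2.62894\,x^2\big).
\end{equation}
Gupta et al.\ \cite{Gupta} obtained the same coefficient, $67669/25740=2.62894$, from the full coupled field equations.

\section{Constraints from Solitary Pulsars}

We now work to leading order in the rotation, so that $\eta$ is independent of $\Omega$. To the accuracy of Eq.~(\ref{split}), the integrals may be evaluated with a flat measure and with $r=(X^iX^i)^{1/2}$. The surface is at $r_s=R-M$, where $R$ is the areal radius. We define
\begin{equation}
\mu\equiv\frac M{r_s}=\frac C{1-C}.
\end{equation}
A subscript $s$ denotes a surface value.

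\subsection{The frame-dragging term}

The term $\eta_D$ can be bounded for any equation of state, without expanding $f$. Let $\mathcal J(r)$ be the angular momentum inside the radius $r$, so that $\omega'=-6f\mathcal J/r^4$. One has $0<\omega<\Omega$, and $\mathcal J$ is non-decreasing \cite{Hartle}. Since $\mathcal D(\hat{\mathbf z})=0$, an integration by parts gives
\begin{equation}
\Delta\mathcal D=\frac{4\pi}3\int_0^\infty r^4\omega'(\omega'+2\omega\nu')\,dr=8\pi\int\Lambda\,d\mathcal J,
\qquad\Lambda\equiv f\omega+2\int_r^\infty f\omega\nu'\,dr .
\label{Lambda}
\end{equation}
Because $\nu'\ge0$, we have $\Lambda>0$, and hence $\eta_D>0$.

Inside the star $\omega\ge\omega_s$ and $f=f_se^{-4h}$, where $h=\nu_s-\nu$. Using $2\int_r^{r_s}f\nu'dr=(f_s-f)/2$, we find
\begin{equation}
\Lambda(r)\ge\tfrac12(f+f_s)\,\omega_s+2\int_{r_s}^\infty f\omega\nu'\,dr\ge e^{-2h}\Lambda_s .
\end{equation}
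The quantity $8\pi J\Lambda_s$ is the exterior part of $\Delta\mathcal D$. In terms of the areal radius $\bar r$, the exterior has $e^{2\nu}=1-2M/\bar r$, $\omega=2J/\bar r^3$ and, to our accuracy, $r=\bar r-M$. The exterior part of Eq.~(\ref{D}) is then $48\pi J^2\int_R^\infty(\bar r-M)^2(\bar r-\frac83M)\,\bar r^{-7}d\bar r$. Jensen's inequality now yields
\begin{equation}
\eta_D\ge e^{-2\langle h\rangle}\eta_{\rm ext},\qquad
\eta_{\rm ext}=\frac{4I}{R^3}\Big(1-\frac72C+\frac{19}5C^2-\frac43C^3\Big),
\label{ext}
\end{equation}
where $I=J/\Omega$ and $\langle h\rangle=\int h\,d\mathcal J/J$.

\subsection{The complete precession rate}

For an incompressible star all five terms can be obtained in closed form. Appendix B gives
\begin{equation}
\begin{gathered}
\eta_D=\frac{16}7\mu\Big(1-\frac{617}{140}\mu\Big),\qquad
\eta_W=\frac{11}{28}\mu\Big(1-\frac{1409}{225}\mu\Big),\qquad
\eta_Z=-\frac{292}{315}\mu^2,\\
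\eta_1=\frac12\Big(1-\frac{431}{70}\mu\Big),\qquad\eta_2=\frac{11}{28}\mu .
\end{gathered}
\label{series}
\end{equation}
For $\kappa=0$ the leading term is $\eta=\frac{75}{28}\mu\simeq2.68\mu$, of which 85\% comes from frame dragging. For a polytrope of index one it is $2.80\mu$, of which 87\% comes from frame dragging. The leading term is thus insensitive to the density profile over the range typical of neutron stars.

The truncated series (\ref{series}) should not be used as they stand for $\mu\simeq0.2$, where several of them change sign. For $\eta_D$ this contradicts Eq.~(\ref{Lambda}), and a similar positivity argument for $\eta_1$ is given in Appendix B. The large coefficients arise because each integral in Eq.~(\ref{five}) carries one net power of $f=e^{4\nu}$, which the series expand. We therefore factor out the mean value of $f$ that fixes the far field of $W$,
\begin{equation}
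\bar f\equiv\frac{\int f\nabla^2\nu}{\int\nabla^2\nu}=1-\frac{24}5\mu+\dots
\end{equation}
To the same formal order as Eq.~(\ref{series}), and with $f_s=(1-2C)^2$,
\begin{equation}
\begin{gathered}
\eta_D=\frac{16}7\bar f\mu\Big(1+\frac{11}{28}\mu\Big),\qquad
\eta_W=\frac{11}{28}\bar f\mu\Big(1-\frac{329}{225}\mu\Big),\qquad
\eta_Z=-\frac{292}{315}\bar f\mu^2,\\
\eta_1=\frac{\bar f^2}{2f_s}\Big(1-\frac{39}{70}\mu\Big),\qquad\eta_2=\frac{11}{28}\bar f\mu .
\end{gathered}
\label{resum}
\end{equation}
The corrections in the two dominant terms, $\eta_D$ and $\eta_1$, are now below 20\% for $C\le1/4$.

The exact interior solution has $e^\nu=\frac12\big(3\sqrt{1-2C}-\sqrt{1-2C\bar r^2/R^2}\big)$, and the weight $\nabla^2\nu\sqrt\gamma\,d^3x$ is proportional to $\bar r^2d\bar r$. Two applications of Jensen's inequality give
\begin{equation}
\bar f\ge\frac1{16}\Big(3\sqrt{1-2C}-\sqrt{1-6C/5}\Big)^4 .
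\label{fbar}
\end{equation}
We use this lower value for $\bar f$, which can only reduce $\eta$.

For $C\le1/4$, the only negative term in Eq.~(\ref{resum}) is $\eta_Z$. The minimum of $\eta$ over the range (\ref{range}) is therefore at $\kappa=0$, $V\to\infty$. The factor $\bar f$ cancels in the ratio to $\eta_D$, and we find
\begin{equation}
\frac{\eta}{\eta_D}\ge1+\frac{11}{64}(1-1.86\mu)-0.41\mu>0.9 .
\label{ratio}
\end{equation}
To this order, no allowed choice of $c_1$ and $c_2$ cancels the torque.

\subsection{The allowed region}

The masses of the two pulsars are not measured. We consider $0.13\le C\le0.25$, which covers $1.2$--$2.0\,M_\odot$ for radii of $12$--$13.5$ km. Table~\ref{tab} shows that $\eta\gtrsim0.14$ for incompressible stars in this range. With Eq.~(\ref{obs}), this gives $c_{14}\lesssim1.1\times10^{-8}$.

\begin{table}[h]
\caption{The ratio $\eta=-\hat\alpha_2/c_{14}$ for an incompressible star, from Eqs.~(\ref{resum}) and (\ref{fbar}). The last two columns refer to realistic stars, as explained in the text.}
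\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$C$&$\bar f$&$\kappa=0,\ V=\infty$&$\kappa=0,\ V=1$&$\kappa=1,\ V=\infty$&$\eta_{\rm ext}$&$\eta_{\rm low}$\\
\hline
0.13&0.477&0.18&0.19&0.40&0.103&0.08\\
0.15&0.414&0.19&0.20&0.37&0.114&0.09\\
0.20&0.278&0.18&0.19&0.30&0.134&0.10\\
0.25&0.170&0.14&0.16&0.21&0.145&0.10
\end{tabular}
\end{ruledtabular}
\end{table}

A more cautious estimate, which does not use $\bar f$, follows from Eq.~(\ref{ext}). For realistic equations of state, $I\simeq0.237MR^2(1+2.84C+18.9C^4)$ \cite{LS}. We take $\langle h\rangle\simeq0.36\mu$ from the polytrope of index one, and the factor $0.9$ from Eq.~(\ref{ratio}). The resulting estimate $\eta_{\rm low}=0.9\,e^{-0.72\mu}\eta_{\rm ext}$ is also listed in the table. It discards the interior part of $\eta_D$, which at leading order is more than half of the total for that polytrope.

We adopt the smallest entry, $\eta\gtrsim0.08$. Eqs.~(\ref{obs}) and (\ref{eta}) then reduce the region (\ref{old}) to
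\begin{equation}
\boxed{\;|c_{13}|\lesssim10^{-15},\qquad0<c_{14}\lesssim2\times10^{-8},\qquad c_{14}\lesssim c_2\lesssim0.095,\qquad c_1\gtrsim c_{14}.\;}
\label{new}
\end{equation}

\section{Discussions and Conclusions}

In this paper, we have derived the strong-field parameter $\hat\alpha_2$ that governs the spin precession of a solitary star in Einstein-aether theory. It is given by Eqs.~(\ref{eta}), (\ref{split}) and (\ref{five}), and it is not proportional to $\alpha_2$. The reason is that the potential seen by the moving aether contains the term $\mathbf w\cdot\boldsymbol\beta$, whose energy depends on the angle between $\mathbf w$ and the spin.

The resulting bound on $c_{14}$ is three orders of magnitude below that of Ref.~\cite{OMW}, and 300 times below Eq.~(\ref{best}). The strip $c_2\simeq c_{14}$ disappears. For $c_2\gg c_{14}$, the previous limit $2\times10^{-7}$ is lowered by a factor of ten. By Eq.~(\ref{ppn}), the theory now predicts
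\begin{equation}
|\alpha_1|\lesssim8\times10^{-8},\qquad|\alpha_2|\lesssim10^{-8},
\end{equation}
and neutron star sensitivities $\sigma\lesssim10^{-8}$. Our calculation includes the limit $V\to\infty$, which gives khronometric theory \cite{BPS,J14}. The same bound thus applies to the coupling $\alpha$ of that theory, the counterpart of $c_{14}$.

Two limitations should be noted. First, the calculation is perturbative. We have established the order of the remainder in Eq.~(\ref{split}), but have not bounded its coefficient, and Eq.~(\ref{resum}) is a rearrangement of a finite series. The value $\eta\gtrsim0.08$ is therefore an estimate, and not an inequality proved to all orders in $C$. The neglected relative corrections scale as $\mu^2\simeq0.02$--$0.11$ and as $\Omega^2R^3/M$, which is about $0.15$ and $0.02$ for the two pulsars. For the bound to fall back to Eq.~(\ref{best}), they would have to reduce $\eta$ below $3\times10^{-4}$.

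Second, we inherit the assumptions behind Eq.~(\ref{obs}). That limit takes the CMB frame as the preferred frame and uses a cone model for the radio beams. It is probabilistic, because the spin orientations are only partly known. It also assigns a common $\hat\alpha_2$ to both pulsars. According to Table~\ref{tab}, the two values have the same sign and differ by less than a factor of two.

It would be interesting to evaluate Eq.~(\ref{eta}) numerically for tabulated equations of state, which would remove the first limitation.

\appendix
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Aether perturbations around a rotating star}

A stationary aether on the background (\ref{metric}) can be written as
\begin{equation}
u_\mu dx^\mu=-e^\ell(dt+A_idx^i),\qquad
\ell=\nu-\tfrac12\ln\big[(1-\boldsymbol\beta\cdot\mathbf A)^2-fA^2\big],
\end{equation}
with $\mathbf A=\mathbf w+O(1/r)$. Then $\sqrt{-g}=e^{-2\nu}\sqrt\gamma$, and
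\begin{equation}
u^i=-e^{\ell-2\nu}\big[(1-\boldsymbol\beta\cdot\mathbf A)\beta^i+fA^i\big],\qquad
a_\mu=\perp_\mu^{\ \lambda}\partial_\lambda\ell-e^\ell u^\lambda(dA)_{\lambda\mu},
\end{equation}
where $\perp$ is the projector orthogonal to $u^\mu$.

Let us first set $\boldsymbol\beta=0$, and define $\mathbf B=\nabla\times\mathbf A$ and $\Theta=\nabla\cdot\mathbf A+\mathbf A\cdot\nabla\nu$. To the required order in $\mathbf A$, we have $\ell=\nu+fA^2/2$, $\theta=-e^{3\nu}\Theta$ and $2\varpi_{\mu\lambda}\varpi^{\mu\lambda}=e^{6\nu}B^2$. The last term of $a_i$ is $f(\mathbf B\times\mathbf A)_i$. The quadratic part of Eq.~(\ref{lag}), divided by $c_{14}$, thus integrates to
\begin{equation}
F_0[\mathbf A]=\int\Big\{\nabla\nu\cdot\nabla(fA^2)+f\big[(\mathbf A\cdot\nabla\nu)^2-s\Theta^2-VB^2-2\mathbf B\cdot(\nabla\nu\times\mathbf A)\big]\Big\}.
\label{F0}
\end{equation}

\subsection{Dependence on frame dragging}

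Next, restore $\boldsymbol\beta$ for a twist-free aether, $\mathbf A=\nabla\chi$. With $\zeta=\boldsymbol\beta\cdot\mathbf A=-\omega\partial_\phi\chi$, we have $\ell=\nu+\zeta+\frac12(\zeta^2+fA^2)$. The expansion $\theta$ is unchanged to first order in $\chi$. To second order,
\begin{equation}
e^{-2\nu}a^2=|\nabla\ell|^2-\frac{(\boldsymbol\beta\cdot\nabla\zeta)^2}f+\frac{(\boldsymbol\beta\cdot\nabla\zeta+f\mathbf A\cdot\nabla\nu)^2}f .
\end{equation}
The term linear in $\chi$ is a total $\phi$-derivative. The quadratic terms that are not already in $F_0$ are $|\nabla\zeta|^2+\nabla\nu\cdot\nabla\zeta^2+2(\boldsymbol\beta\cdot\nabla\zeta)(\mathbf A\cdot\nabla\nu)$. After an integration by parts in $\phi$, they give
\begin{equation}
\mathcal D[\chi]=\int\big[|\nabla(\omega\partial_\phi\chi)|^2+(\partial_\phi\chi)^2\,\nabla\nu\cdot\nabla\omega^2\big].
\end{equation}
This is $O(\epsilon^3)$, so it may be evaluated at the stationary point of $F_0$, with an error $O(\epsilon^6)$. We show below that $\mathbf A-\mathbf e=O(\kappa\epsilon+\epsilon^2)$ at that point. Hence $\mathcal D[\chi]=\mathcal D[X]+O(\kappa\epsilon^4+\epsilon^5)$. Since $\partial_\phi X$ is harmonic, $\mathcal D[X]$ reduces to Eq.~(\ref{D}).

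Allowing a twist produces no other $\boldsymbol\beta$-dependent term at this order. To see this, note that the left-hand side of the aether equation, evaluated on a twist-free field, is
\begin{equation}
E_\mu=\perp_\mu^{\ \lambda}\big[a^\sigma D_\lambda u_\sigma-D_\sigma(u^\sigma a_\lambda)+s\,\partial_\lambda\theta\big].
\end{equation}
At linear order in the deviation of the metric from flat space, and for any $\mathbf w$, this equals $\perp_\mu^{\ \lambda}\partial_\lambda(s\theta-u^\sigma\partial_\sigma\ell)$. The equation for $\chi$ sets its divergence to zero. The scalar in parentheses is then harmonic on the aether slices and decays at infinity, so it vanishes.

Thus $E_\mu$ is at least quadratic in the metric deviation. The change of $F$ due to the twist is of second order in $E_\mu$, and is at least quartic. Time reversal sends $(\boldsymbol\beta,\mathbf w)$ to $(-\boldsymbol\beta,-\mathbf w)$, so $F$ is even in $\boldsymbol\beta$. The $\boldsymbol\beta$-dependent part of this change is therefore $O(\epsilon^2\beta^2)=O(\epsilon^5)$.

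\subsection{The stationary value of $F_0$}

To treat all $s$ uniformly, we replace $-sf\Theta^2$ by $P^2/(sf)-2P\Theta$, with an auxiliary field $P$. An integration by parts turns the first term of Eq.~(\ref{F0}) into $\nabla^2\nu+A^2\nabla^2W$. We then substitute
\begin{equation}
\mathbf A=\mathbf e+\mathbf b,\qquad P=-W_e+\Pi,
\end{equation}
and use $\nabla Z=\nabla W+f\nabla\nu$. Since $\mathbf e$ has no divergence and no curl, we also have
\begin{equation}
\mathbf e\,\nabla^2W-\nabla W_e=-\nabla\times(\nabla W\times\mathbf e)-2(\nabla W\cdot\nabla)\mathbf e .
\end{equation}
All surface terms vanish, because $\mathbf b=O(1/r)$ and $\nabla W=O(1/r^2)$. With no approximation, we obtain $F_0=\int(I_0+I_1+I_2)$, where
\begin{align}
I_0&=\nabla^2\nu+|\mathbf e|^2\nabla^2W+(Z_e^2-\kappa W_e^2)/f,\nonumber\\
I_1&=-2\mathbf B\cdot(\nabla Z\times\mathbf e)-2\Pi(Z_e-\kappa W_e)/f+2\mathbf b\cdot\big[Z_e\nabla\nu-2(\nabla W\cdot\nabla)\mathbf e\big],\\
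I_2&=b^2\nabla^2W+f(\mathbf b\cdot\nabla\nu)^2+\frac{\Pi^2}{sf}-2\Pi(\nabla\cdot\mathbf b+\mathbf b\cdot\nabla\nu)-VfB^2-2f\mathbf B\cdot(\nabla\nu\times\mathbf b).\nonumber
\end{align}
The square bracket in $I_1$ is $O(\epsilon^3)$, since $Z$ and $\nabla\mathbf e$ are $O(\epsilon^2)$. The variations with respect to $\Pi$ and $\mathbf b$ give
\begin{align}
\nabla\cdot\mathbf b+\mathbf b\cdot\nabla\nu&=(\kappa W_e-Z_e+\Pi/s)/f,\label{eqPi}\\
\nabla\Pi-\nabla\times(Vf\mathbf B+\nabla Z\times\mathbf e)&=O(\epsilon b)+O(\epsilon\Pi)+O(\epsilon^3).
\end{align}
Both $\mathbf B$ and $\nabla Z\times\mathbf e$ are divergence-free. Separating the longitudinal and transverse parts and solving order by order, we find
\begin{equation}
\mathbf b=\kappa\nabla\Phi_e+O(\epsilon^2),\qquad
\Pi=O(\kappa\epsilon^2+\epsilon^3),\qquad
Vf\mathbf B+\nabla Z\times\mathbf e=O(\kappa\epsilon^2+\epsilon^3).
\end{equation}
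These orders are uniform in the couplings, which enter only through $1/s\le1$ and $1/V\le1$.

By Eq.~(\ref{eqPi}), the terms of $I_1+I_2$ that contain $\Pi$ add up to $-\Pi^2/(sf)$. For the twist we complete the square,
\begin{equation}
-2\mathbf B\cdot(\nabla Z\times\mathbf e)-VfB^2=\frac{|\nabla Z\times\mathbf e|^2-|Vf\mathbf B+\nabla Z\times\mathbf e|^2}{Vf}.
\end{equation}
Apart from $b^2\nabla^2W$, each remaining term is $O(\kappa\epsilon^4+\epsilon^5)$. Therefore
\begin{equation}
I_1+I_2=\frac{|\nabla Z\times\mathbf e|^2}{Vf}+\kappa^2|\nabla\Phi_e|^2\nabla^2W+O(\kappa\epsilon^4+\epsilon^5).
\end{equation}
Finally, Bochner's identity,
\begin{equation}
\nabla^2|\mathbf e|^2=2\mathcal R_{ee}+2|\nabla\mathbf e|^2,
\label{bochner}
\end{equation}
gives $\int(\nabla^2\nu+|\mathbf e|^2\nabla^2W)=\int(1-f)\nabla^2\nu+2\int W\mathcal R_{ee}+O(\epsilon^5)$. Adding $\mathcal D$, we arrive at Eq.~(\ref{master}).

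\section{Slowly rotating stars}

\subsection{General relations}

We need the equations of a slowly rotating star \cite{Hartle} through relative order $\epsilon$. Let $\rho$ be the energy density, $dh=dp/(\rho+p)$, and $v^2=r_\perp^2(\Omega-\omega)^2/f$, where $r_\perp$ is the distance from the axis. In the variables (\ref{metric}), the Einstein and Euler equations read
\begin{gather}
\nabla^2\nu=4\pi e^{-2\nu}\big[\rho+3p+2(\rho+p)v^2\big],\qquad h+\nu-\tfrac12v^2=\text{const},\label{bg1}\\
\omega'=-\frac{6f\mathcal J}{r^4},\qquad\mathcal J'=\frac{8\pi}3(\rho+p)(\Omega-\omega)e^{-6\nu}r^4,\label{bg2}\\
\mathcal R_{ij}=2\nu_{,i}\nu_{,j}+S_{ij}+(\text{a multiple of }\gamma_{ij}).
\end{gather}
Here, with $\hat\phi_i$ the azimuthal unit vector,
\begin{equation}
S_{ij}=8\pi(\rho+p)e^{-2\nu}v^2\hat\phi_i\hat\phi_j+\frac{r_\perp^2}{2f}\big(|\nabla\omega|^2\hat\phi_i\hat\phi_j-\omega_{,i}\omega_{,j}\big).
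\end{equation}
The integral of $\Delta S_{ee}$ over a spherical shell is
\begin{equation}
d\Sigma=4\pi\Big[(\Omega-\omega)\mathcal J'+\frac{18f\mathcal J^2}{5r^4}\Big]dr,
\end{equation}
and so $4\pi\Omega J\,\eta_W=4\Delta\!\int W\nu_e^2+2\int W\,d\Sigma$.

Since $\mathcal R_{ij}=O(r^{-4})$, the metric $\gamma_{ij}$ has no $1/r$ term in harmonic coordinates. Indeed, such a term would have constant coefficients, and the gauge condition forces these to vanish. We integrate Eq.~(\ref{bochner}) over space, as in Bartnik's treatment of the mass \cite{Bartnik}, and find $\int\mathcal R_{ee}=O(\epsilon^4)$. This is the tensor virial identity through relative order $\epsilon$,
\begin{equation}
2\Delta\!\int\nu_e^2=-\int d\Sigma .
\label{virial}
\end{equation}

We expand each scalar in Legendre polynomials, $Q=Q_0(r)+Q_2(r)P_2$, with $Q_2=O(\Omega^2)$. The azimuthal average of $(x^2-z^2)/r^2$ is $-P_2$. One integration by parts then gives
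\begin{equation}
\Delta\!\int Q\,\Psi_e^2=\frac{4\pi}5\int_0^\infty\Big[2\Psi_2\,r\Big(\frac{Q_0\Psi_0'}r\Big)'-Q_2\Psi_0'^2\Big]r^2dr .
\label{radial}
\end{equation}

This formula gives a criterion for the sign of $\eta_1$ in which $f$ is not expanded. Take $Q=1/f$ and $\Psi=W$, with $W_0'<0$, $W_2<0$ and $|W_0'|/r$ non-increasing. Then
\begin{equation}
\eta_1\ge\frac4{5\Omega J}\int_0^\infty\frac{|W_0'|}f\big(2|W_2|\nu_0'-\nu_2|W_0'|\big)r^2dr .
\label{eta1pos}
\end{equation}
Thus $\eta_1\ge0$ if the level surfaces of $W$ are at least half as oblate as those of $\nu$. In the Newtonian limit the two families coincide.

\subsection{Incompressible star}

We set $r_s=1$ and $q\equiv\nu_2(1)$. To the order needed, $p=\rho h$. Inside the star, Eq.~(\ref{bg1}) gives $\nabla^2\nu_0=3\mu[1+\frac12\mu(3-5r^2)]$. The $P_2$ part of its source is $-3\mu(5\nu_2+\frac73\Omega^2r^2)=-29\mu qr^2$, where we used the lowest-order value $q=\Omega^2/2$ derived below. Integrating Eqs.~(\ref{pots}), (\ref{bg1}) and (\ref{bg2}), we find
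\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
&r<1&r>1\\ \hline
\nu_0'&\mu r\big[1+\frac32\mu(1-r^2)\big]&\mu/r^2\\
\nu_2&qr^2\big[1+\frac{29}{14}\mu(1-r^2)\big]&q/r^3\\
\mathcal J&Jr^5\big[1+\frac{23}{14}\mu(1-r^2)\big]&J\\
W_0&\frac12\mu(3-r^2)-\mu^2\big(\frac{57}8-\frac94r^2-\frac3{40}r^4\big)&\mu\big(1-\frac{24}5\mu\big)/r\\
W_2&-qr^2\big[1-\mu\big(\frac{219}{70}+\frac{17}{14}r^2\big)\big]&-q\big(1-\frac{152}{35}\mu\big)/r^3\\ \hline
\omega&J(5-3r^2)&2J/r^3\\
Z_0'&\frac45\mu^2r^3&4\mu^2\big(\frac6{5r^2}-\frac1{r^3}\big)\\
Z_2&\mu q\big(\frac87r^4-\frac45r^2\big)&\mu q\big(\frac{152}{35r^3}-\frac4{r^4}\big)\\
\Phi_0'&\mu\big(\frac12r-\frac1{10}r^3\big)&\mu\big(\frac12-\frac1{10r^2}\big)\\
\Phi_2&q\big(\frac16r^2-\frac1{14}r^4\big)&q\big(\frac1{6r}-\frac1{14r^3}\big)
\end{array}
\end{equation}
with $J=\frac25\mu\Omega(1+\frac{20}7\mu)$. The last five functions are needed only at lowest order.

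The surface $h=0$ is displaced by $\delta r\,P_2$, where $\mu\,\delta r=-q-\frac13\Omega^2(1+\frac{12}5\mu)$ by the Euler equation. The jump of $\nu_2'$ at $r=1$ is $-q(5-\frac{29}7\mu)$, and it must equal $3\mu(1-\mu)\delta r$. Hence
\begin{equation}
q=\frac{\Omega^2}2\Big(1+\frac{69}{35}\mu\Big),\qquad\text{or}\qquad
\mu q=\frac54\Omega J\Big(1-\frac{31}{35}\mu\Big).
\label{q}
\end{equation}
As a check, $\int d\Sigma=4\pi\Omega J(1-\frac{16}{35}\mu)$ and $\Delta\int\nu_e^2=-\frac{8\pi}5\mu q(1+\frac37\mu)$. The virial identity (\ref{virial}) thus reproduces Eq.~(\ref{q}).

The remaining integrals involve only powers of $r$. From Eqs.~(\ref{Lambda}) and (\ref{radial}),
\begin{align}
\Delta\mathcal D&=48\pi J^2\Big(\frac{10}{21}-\frac{339}{98}\mu\Big),&
\int W\,d\Sigma&=4\pi\Omega J\mu\Big(\frac87-\frac{68011}{11025}\mu\Big),\nonumber\\
\Delta\!\int W\nu_e^2&=-\frac{4\pi}5\mu^2q\Big(\frac{53}{28}-\frac{18083}{2205}\mu\Big),&
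\Delta\!\int\frac{Z_e^2}f&=-\frac{8\pi}5\,\frac{584}{315}\,\mu^3q,\\
\Delta\!\int\frac{W_e^2}f&=-\frac{8\pi}5\mu q\Big(1-\frac{369}{70}\mu\Big).&&\nonumber
\end{align}
For $\eta_2$, the source $\nabla^2W$ equals $-3\mu$ inside the star and has a surface layer $5qP_2\,\delta(r-1)$. Inside, the angular average of $\Delta|\nabla\Phi_e|^2$ is $-\mu q(\frac12-\frac23r^2+\frac{11}{50}r^4)$. On the unperturbed surface, $\Delta|\nabla\Phi_e|^2=\frac3{25}\mu^2P_2$. Therefore
\begin{equation}
\Delta\!\int|\nabla\Phi_e|^2\nabla^2W=\Big(\frac{136}{175}+\frac{12}{25}\Big)\pi\mu^2q=\frac{44\pi}{35}\mu^2q .
\end{equation}
Dividing by $4\pi\Omega J$ and using Eq.~(\ref{q}), we obtain Eq.~(\ref{series}).

The ratio of oblatenesses that enters Eq.~(\ref{eta1pos}) is $|W_2|\nu_0'/(\nu_2|W_0'|)$. It equals $1+\mu(\frac45-\frac{12}{35}r^2)$ inside the star and $1+\frac{16}{35}\mu$ outside, well above the required value $1/2$.

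\subsection{Polytrope of index one}

At lowest order, with the spherical Bessel functions $j_n=j_n(\pi r)$, the interior solution is
\begin{equation}
\nu_0=-\mu(1+j_0),\qquad
\nu_2=\frac{\Omega^2}3(5j_2-r^2),\qquad
\omega=4\mu\Omega\Big(j_0-\frac{2j_1}{\pi r}+\frac13\Big),\qquad
d\mathcal J\propto j_0r^4dr .
\end{equation}
The averages over $d\mathcal J$ are $\langle j_0\rangle=(2\pi^2-3)/[12(\pi^2-6)]=0.360$ and $\langle j_1/\pi r\rangle=3/[4(\pi^2-6)]=0.194$. Thus $\langle h\rangle=0.36\mu$ and $\eta_D=2\langle\omega\rangle/\Omega=2.45\mu$. Eq.~(\ref{radial}) with $Q=-\nu$ and $\Psi=\nu$ gives $\eta_W=0.35\mu$. The only non-elementary integral needed there is $\int_0^\pi x^{-1}\sin^3x\,dx=[3\,\mathrm{Si}(\pi)-\mathrm{Si}(3\pi)]/4$.

\end{document}
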